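\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
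\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}

\title[Non-finite generation on a whole deformation class]{Deformation classes of smooth projective varieties with non-finitely generated discrete automorphism group and infinitely many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14P05, 14D15}

\begin{document}

\begin{abstract}
For every $n\ge3$ we construct a polarized smooth complex projective rational variety of dimension $n$, defined over $\R$, whose polarized deformations all have a discrete, non-finitely generated automorphism group. Every one of these deformations which has a real form has infinitely many. We obtain the same conclusion in each Kodaira dimension $0,\ldots,n-2$, without fixing a polarization. No such deformation class exists in dimension at most $2$ or in Kodaira dimension at least $n-1$.
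\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Lesieutre \cite{Le18} that a smooth complex projective variety can have a discrete, non-finitely generated automorphism group and infinitely many real forms. Dinh and Oguiso \cite{DO19} found surfaces with these properties. Dinh, Oguiso and Yu \cite[Thm.~1.3]{DOY22} found rational examples in each dimension $n\ge3$, and examples of each Kodaira dimension $\kappa\le n-2$. They also showed that finite generation holds when $\kappa\ge n-1$. Rational surfaces with infinitely many real forms were constructed in \cite{DOY23}, and the case of Enriques surfaces was treated in \cite{DGLOWY}. Recently Dinh, Oguiso, Yu and Zhou \cite{DOYZ} constructed a rational surface with discrete, non-finitely generated automorphism group.

These examples are built from very special data. For instance, the rational varieties of \cite{DOY22} are blow-ups of a product at carefully chosen points, and the automorphisms used there do not survive when the points are moved. This leaves room for a generic form of finiteness.

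\begin{question}\label{q1}
Let $V$ be a smooth complex projective variety. Can $V$ be deformed to a variety $V'$ such that $\Aut(V')/\Aut_0(V')$ is finitely generated? Can a real variety be deformed to one which is real and has only finitely many real forms?
\end{question}

In this paper we answer both questions negatively in every dimension $n\ge3$. We use the following terminology.

\begin{definition}\label{def1}
\begin{enumerate}
\item A \emph{family} is a smooth projective morphism with connected fibres onto a smooth connected quasi-projective complex curve. \emph{Deformation equivalence} is the equivalence relation generated by being fibres of the same family.
\item A \emph{polarized variety} is a pair $(V,L)$, where $V$ is a smooth complex projective variety and $L$ is the numerical class of an ample $\Q$-divisor. Deformation equivalence of polarized varieties is defined by families with a relatively ample $\Q$-divisor.
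\item We say that $V$ has \emph{property $(\ast)$} if $\Aut(V)$ is discrete and not finitely generated, and $V$ has either no real form or infinitely many mutually non-isomorphic real forms.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item For each $n\ge3$ there is a polarized rational variety $(V,L)$ of dimension $n$, defined over $\R$, with the following property. For every $(V',L')$ deformation equivalent to $(V,L)$, the variety $V'$ is rational and has property $(\ast)$.
\item Let $(V,L)$ be a polarized variety of dimension $n$, with $n\le2$ or $\kappa(V)\ge n-1$. Then $(V,L)$ is deformation equivalent to a pair $(V',L')$ such that $\Aut(V')/\Aut_0(V')$ is finitely generated and $V'$ has only finitely many real forms.
\item For each $n\ge3$ and each $\kappa\in\{0,\ldots,n-2\}$ there is a smooth projective variety $V$ of dimension $n$ and Kodaira dimension $\kappa$, defined over $\R$, such that every variety deformation equivalent to $V$ has property $(\ast)$.
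\end{enumerate}
\end{theorem}

Taking $V'=V$ in (1) and (3) recovers the existence statements of \cite[Thm.~1.3]{DOY22}. Assertion (2), an easy consequence of known results, shows that the range of $(n,\kappa)$ is optimal. In particular, the surfaces of \cite{DO19,DOY23,DGLOWY,DOYZ} cannot have the stability in (1).

\begin{remark}
Embed the variety $V$ of (1) in $\P^N$ by a multiple of $L$. In the Hilbert scheme of smooth subvarieties of $\P^N$, the entire connected component of $V$ then consists of rational varieties with property $(\ast)$. Since $H^2(V,\cO_V)=0$, this component contains all small deformations of the complex manifold $V$. In (1) and (3), every member of the class which is defined over $\R$ has infinitely many real forms.
\end{remark}

As in \cite{Le18,DO19,DOY22}, we start from a subgroup of the automorphism group of a special surface. We isolate it by blowing up over a product, and we obtain real forms by conjugating one involution. Our surface is the one studied by Vinberg \cite{Vi83}. It is rigid once ten curves on it are required to persist. We do not blow up points, but divisors in the products of these curves with a second factor. A blow-up of this shape, along the graph of an invariant curve, is used for another purpose in \cite{DOYZ}. Our centres are of general type, so their symmetry groups stay finite however they move. The main work is to show that the whole structure survives in every smooth limit. For (1) we use adjunction theory in families. For (3) we also use fundamental groups, in the manner of Catanese \cite{Ca03}.

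Our proof of (1) uses the polarization to exclude unstable limits of a trivial vector bundle. We have not been able to remove this hypothesis.

\begin{question}
Is there a smooth projective rational variety all of whose deformations, with no polarization fixed, have property $(\ast)$?
\end{question}

We rely on two general theorems. The first is due to Wi\'sniewski \cite{Wi91}, and the second to Andreatta and Wi\'sniewski \cite[Thm.~4.1]{AW93}.

\begin{theorem}\label{wis}
Let $\cX\to B$ be a family and let $\cL$ be a relatively ample $\Q$-divisor. Then the nef value $\min\{s\ge0\mid K_{X_t}+s\cL|_{X_t}\text{ is nef}\,\}$ is independent of $t\in B$.
\end{theorem}

\begin{theorem}\label{aw}
Let $\varphi:Y\to Y'$ be a projective surjective morphism with connected fibres from a smooth variety to a normal variety. Suppose that $K_Y+rL$ is numerically trivial on the fibres, for a $\varphi$-ample line bundle $L$ and an integer $r\ge1$.
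\begin{enumerate}
\item If $\varphi$ is birational and its fibres have dimension at most $r$, then $Y'$ is smooth and $\varphi$ is the blow-up of a smooth, possibly disconnected, subvariety of codimension $r+1$.
\item If $\dim Y'<\dim Y$ and the fibres have dimension at most $r-1$, then $Y'$ is smooth and $Y=\P(\varphi_*L)$ is a $\P^{r-1}$-bundle over $Y'$.
\end{enumerate}
\end{theorem}

A \emph{Klein automorphism} is a holomorphic or anti-holomorphic automorphism, and a \emph{real structure} is an anti-holomorphic involution. Isomorphism classes of real forms of a projective variety $V$ correspond to $\Aut(V)$-conjugacy classes of real structures. We often use the same symbol for a divisor class and its pull-back. Projective bundles parametrize quotients.

\section{Vinberg's surface}\label{sec2}

This section describes the surface on which all our examples are based, and gives a criterion for property $(\ast)$.

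Let $\overline\Sigma$ be the blow-up of $\P^2$ at the four points $(\pm1:\pm1:1)$. It is the del Pezzo surface of degree $5$, and its automorphism group is the symmetric group $\mathfrak S_5$. Its ten lines $\ell_{ij}$ are indexed by the two-element subsets of $\{1,\ldots,5\}$. Two lines meet exactly when their index sets are disjoint. Every permutation of the lines preserving incidence comes from $\mathfrak S_5$. The lines and the automorphisms are all defined over $\R$.

\begin{definition}
Let $\Sigma$ be the blow-up of $\overline\Sigma$ at the $15$ intersection points of the lines. We write $D_{ij}$ for the strict transform of $\ell_{ij}$ and $\Theta_1,\ldots,\Theta_{15}$ for the exceptional curves. We call these the \emph{$25$ curves}, and we put
$$D:=\sum D_{ij},\qquad \Theta:=\sum\Theta_e,\qquad \theta:=2\Theta-3K_\Sigma .$$
We denote by $c_0$ the natural real structure of $\Sigma$.
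\end{definition}

The $D_{ij}$ are disjoint $(-4)$-curves. Each of them meets three of the $\Theta_e$, and each $\Theta_e$ meets two of the $D_{ij}$. The $25$ curves span $\Pic(\Sigma)_\Q$, which has dimension $20$. We have
\begin{equation}\label{numbers}
-2K_\Sigma\sim D,\qquad K_\Sigma^2=-10,\qquad \theta\cdot D_{ij}=0,\qquad \theta\cdot\Theta_e=1,\qquad \theta\cdot K_\Sigma=0 .
\end{equation}

\begin{proposition}\label{surf}
\begin{enumerate}
\item $|-2K_\Sigma|=\{D\}$, and every regular function on $\Sigma\setminus D$ is constant.
\item If $\alpha>\beta>0$, then $\alpha\theta+\beta K_\Sigma$ is ample and is a positive combination of the $25$ curves.
\item Let $S$ be a smooth projective rational surface, with an isometry $\Pic(S)\simeq\Pic(\Sigma)$ preserving the canonical class. If the classes of the $25$ curves are represented by irreducible curves on $S$, then the isometry is induced by an isomorphism $S\simeq\Sigma$.
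\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) holds because $D$ is negative definite.

The class in (2) equals $2\alpha\Theta+\frac12(3\alpha-\beta)D$. Its degree is $\alpha-\beta$ on $\Theta_e$ and $2\beta$ on $D_{ij}$. Any other curve meets one of the $25$ curves, since they span. So (2) follows from the Nakai criterion.

In (3), the $25$ curves on $S$ are smooth and rational by adjunction. Contract the $15$ disjoint $(-1)$-curves. On the resulting surface, $-2K$ is the sum of ten $(-1)$-curves which span the Picard group over $\Q$, and $K^2=5$. Hence this surface is the del Pezzo surface of degree $5$, and the ten curves are its lines. After applying an element of $\mathfrak S_5$, we may assume that their labels agree with those on $\overline\Sigma$. This proves (3).
\end{proof}

Fix $k\in\{1,\ldots,5\}$. Contract the four lines $\ell_{kj}$, and choose real coordinates on the resulting plane in which their images are $(\pm1:\pm1:1)$. The other six lines become $x=\pm y$, $y=\pm z$, $z=\pm x$. The three intersection points not lying on any $\ell_{kj}$ become the coordinate points. The involution
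$$(x:y:z)\mapsto(yz:zx:xy)$$
is biregular on the blow-up of the coordinate points and preserves each of the six lines. It fixes the four points $(\pm1:\pm1:1)$, with differential $-\id$. It therefore lifts to an involution $s_k$ of $\Sigma$, defined over $\R$, which preserves every $D_{ij}$. Moreover:
\begin{itemize}
\item $s_k$ is the identity on each $D_{kj}$;
\item if $\{1,\ldots,5\}=\{i,j,k,a,b\}$, then $s_k|_{D_{ij}}$ is the non-trivial involution fixing the two points which come from $\ell_{ij}\cap\ell_{ka}$ and $\ell_{ij}\cap\ell_{kb}$.
\end{itemize}

Let $T\to\Sigma$ be the double cover branched along $D$, with covering involution $\tau$. Then $T$ is a K3 surface of Picard number $20$, defined over $\R$. It is the surface $X_4$ of \cite{Vi83}. The involution $\tau$ acts by $+1$ on $\NS(T)$ and by $-1$ on the transcendental lattice. Since $\Aut(T)$ acts faithfully on $H^2(T,\Z)$, it follows that $\tau$ commutes with all Klein automorphisms of $T$. Each automorphism of $\Sigma$ has two lifts to $T$, which act on the holomorphic $2$-form by opposite roots of unity. So $\Aut(\Sigma)=\Aut(T)/\langle\tau\rangle$. This group was determined by Vinberg \cite{Vi83}.

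\begin{theorem}\label{vin}
The group $U:=\langle s_1,\ldots,s_5\rangle$ is the free product of the five groups $\langle s_k\rangle\simeq\Z/2\Z$, and $\Aut(\Sigma)=U\rtimes\mathfrak S_5$.
\end{theorem}

In particular, $c_0$ commutes with $\Aut(\Sigma)$. An automorphism of $\Sigma$ which preserves each of $D_{12},D_{13},D_{14},D_{15}$ belongs to $U$. Every involution $\gamma\in U$ is conjugate in $U$ to some $s_k$, and its centralizer in $U$ is $\{\id,\gamma\}$. Put
$$\Gamma:=\ker\Big(U\to\prod_{j=2}^5\Aut(D_{1j})\Big).$$

\begin{proposition}\label{group}
\begin{enumerate}
\item For each $j\in\{2,\ldots,5\}$ there is $h_j\in U$ which has infinite order on $D_{1j}$ and acts trivially on $D_{1a}$ for all $a\ne1,j$.
\item $\Gamma$ contains $s_1$ and is not finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\{2,\ldots,5\}=\{j,a,b,d\}$. Choose a coordinate $x$ on $D_{1j}$ for which the three points of $D_{1j}\cap\Theta$ are $0,1,\infty$. Up to order, $s_a,s_b,s_d$ act by
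$$x\mapsto-x,\qquad x\mapsto2-x,\qquad x\mapsto\frac{x}{2x-1}.$$
These maps correspond to the reflections in the sides of an ideal hyperbolic triangle. Hence the free product $\langle s_a,s_b,s_d\rangle$ acts faithfully on $D_{1j}$. The iterated commutator $h_j:=[[s_a,s_b],s_d]$ has infinite order in this free product. It becomes trivial when any one of $s_a,s_b,s_d$ is replaced by the identity. This proves (1).

We have $s_1\in\Gamma$ by construction. The words of even length form a free subgroup $U_0\subset U$ of index $2$. The normal subgroup $\Gamma\cap U_0$ of $U_0$ contains $s_1s_2s_1s_2\neq\id$, and has infinite index by (1). Such a subgroup of a free group is not finitely generated \cite[Chap.~I, Sect.~3]{LS77}. Hence neither is $\Gamma$.
\end{proof}

\begin{definition}\label{adm}
Let $M$ be a smooth projective variety of dimension $m\ge1$. We consider varieties $X$ of two types:
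\begin{enumerate}
\item[(I)] $X=\Sigma\times M$;
\item[(II)] $X=(T\times W)/\langle(\tau,\iota)\rangle$, where $W\to M$ is a connected \'etale double cover with covering involution $\iota$.
\end{enumerate}
In type II, $X$ is a double cover of $\Sigma\times M$ branched along $D\times M$. In both types we write $\pi:X\to\Sigma$ for the projection. We identify the reduced preimage $P_{ij}$ of $D_{ij}$ with $D_{ij}\times M$.

A Klein automorphism $g$ of $X$ is \emph{split} if it is induced by a product map of $\Sigma\times M$ in type I, or of $T\times W$ in type II. It then induces Klein automorphisms $g_\Sigma$ of $\Sigma$ and $g_M$ of $M$.

An \emph{admissible centre} $Z\subset X$ is the disjoint union of:
\begin{itemize}
\item for each $j=2,\ldots,5$, a smooth connected divisor $Z_{1j}\subset P_{1j}$ of general type, which maps onto $D_{1j}$ and has degree $j+1$ over $M$;
\item possibly, for some pairs $2\le i<j\le5$, a subvariety $Z_{ij}=D_{ij}\times M_{ij}$, where $M_{ij}\subset M$ is a smooth connected divisor.
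\end{itemize}
\end{definition}

\begin{proposition}\label{crit}
Let $V$ be the blow-up of $X$ along an admissible centre $Z$. Suppose that every Klein automorphism of $V$ is induced by a split Klein automorphism of $X$. Then $V$ has property $(\ast)$.
\end{proposition}

\begin{proof}
Let $g$ be a Klein automorphism of $V$. It permutes the components of $Z$ and preserves their degrees over $M$. So it preserves each $Z_{1j}$. Hence $g_\Sigma\in U$ if $g$ is holomorphic, and $g_\Sigma\in Uc_0$ otherwise. Conversely, each $u\in U$ has a lift $\tilde u\in\Aut(X)$ over $M$. If $u\in\Gamma$, then $\tilde u$ preserves $Z$ and acts on $V$.

The groups $\Aut(Z_{1j})$ are finite, and $Z_{1j}$ maps onto both $D_{1j}$ and $M$. Therefore
\begin{equation}\label{finite}
\{g_\Sigma|_{D_{1j}}\mid g\in\Aut(V)\}\ \text{ is a finite group for }j=2,\ldots,5,
\end{equation}
and the elements $g$ with $g_M=\id$ and $g_\Sigma\in\Gamma$ form a subgroup of finite index in $\Aut(V)$. This subgroup maps onto $\Gamma$ with kernel of order at most $2$. So $\Aut(V)$ is countable, hence discrete. It is not finitely generated, by Proposition \ref{group}.

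Now suppose that $V$ has a real structure $c$. Write $c_\Sigma=\gamma c_0$, where $\gamma\in U$ and $\gamma^2=\id$.

We may assume that $\gamma\ne\id$. Indeed, suppose that $\gamma=\id$, and consider the automorphism $\tilde s_1$ of $V$. We claim that $c\tilde s_1c^{-1}=\tilde s_1^{-1}$. This is clear in type I. In type II, both sides are induced by lifts of $s_1$ to $T$. These lifts act on the $2$-form by the same root of unity, so they coincide. Thus $\tilde s_1c$ is a real structure, and we replace $c$ by it.

So $\gamma$ is conjugate in $U$ to some $s_k$. Choose $j\ge2$ with $k\in\{1,j\}$. Then $\gamma$ acts trivially on $D_{1j}$. Put $h:=h_j$ and
$$c_i:=\tilde h^{-i}\,c\,\tilde h^{\,i}\qquad(i\ge1).$$
These are real structures on $X$. The automorphism $c_ic$ is trivial on $M$ and induces $h^{-i}\gamma h^i\gamma$ on $\Sigma$. This element lies in $\Gamma$, because $\gamma$ is trivial on $D_{1j}$ and $h$ is trivial on the other three curves $D_{1a}$. Hence $c_i$ preserves $Z$ and is a real structure on $V$.

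Suppose that $gc_ig^{-1}=c_l$ with $g\in\Aut(V)$. Then $h^lg_\Sigma h^{-i}$ centralizes $\gamma$. So it is $\id$ or $\gamma$, and it acts trivially on $D_{1j}$. Thus $h^{i-l}$ and $g_\Sigma$ agree on $D_{1j}$. By \eqref{finite} and Proposition \ref{group} (1), we get $i=l$. The real forms defined by the $c_i$ are therefore mutually non-isomorphic.
\end{proof}

\section{Proof of Theorem \ref{main} (1)}\label{sec3}

Assertion (1) will follow from Construction \ref{con1} and Proposition \ref{prop1}. We begin with three lemmas, which are also used in Section \ref{sec5}.

Given a family over $B$ and points $b,t\in B$, we identify the cohomology of the two fibres along a path. Suppose that a class in $H^2$ of the fibre over $b$ stays of type $(1,1)$ near $b$. Then, after a finite base change, it is the restriction of a divisor class on the total space. We say that such a class \emph{extends}, and we make these base changes without further mention. If $h^{2,0}=0$, every class extends.

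\begin{lemma}\label{perturb}
Let $\cV\to B$ be a family and let $\cL$ be a relatively ample $\Q$-divisor such that $K_\cV+\cL$ is nef on one fibre $V_b$. Then $K_\cV+\cL$ is relatively semiample and defines a contraction $\varphi:\cV\to\cY$ over $B$. Let $\alpha$ be a $\Q$-divisor on $\cV$ such that $K_\cV+\cL\pm\delta\alpha$ is nef on $V_b$ for all small $\delta>0$. Then $\alpha$ has degree zero on every curve contracted by $\varphi$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{wis} and the relative base point free theorem. For the second, fix $t\in B$. For small rational $\delta>0$, both $\cL\pm\delta\alpha$ are relatively ample over a Zariski open set containing $b$ and $t$. By Theorem \ref{wis}, both $K_\cV+\cL\pm\delta\alpha$ are nef on $V_t$. This implies the result.
\end{proof}

\begin{lemma}\label{blow}
In Lemma \ref{perturb}, suppose that $V_b$ is the blow-up of a smooth projective variety $Y$ along disjoint smooth connected subvarieties $Z_k$ of codimension $2$, with exceptional divisors $E_k$. Suppose also that $(K_\cV+\cL)|_{V_b}$ is the pull-back of an ample class on $Y$. Consider the statement
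\begin{enumerate}
\item[$(\dagger)$] $\cY\to B$ is a family with fibre $Y$ over $b$, and $\varphi$ is the blow-up of a subvariety which is smooth over $B$ and has fibre $\bigsqcup Z_k$ over $b$.
\end{enumerate}
\begin{enumerate}
\item $(\dagger)$ holds over a Zariski neighbourhood of $b$.
\item Suppose that each $Z_k$ is a divisor in a smooth divisor $P_k\subset Y$, with class $Q_k|_{P_k}$ for a $\Q$-divisor $Q_k$ on $Y$. If the classes $E_k,P_k,Q_k$ extend, then $(\dagger)$ holds over all of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The top self-intersection of $K_\cV+\cL$ on the fibres is positive. So $\varphi$ is birational, and $-K_\cV$ is $\varphi$-ample.

Assume first that the fibres of $\varphi$ have dimension at most $1$. By Theorem \ref{aw} (1), $\cY$ is smooth and $\varphi$ blows up a smooth subvariety $\mathcal Z$ of codimension $2$. Since $\cV\to B$ is a submersion, so is $\cY\to B$. The map $\mathcal Z\to B$ is also a submersion. Otherwise the differential of $\cY\to B$ would vanish on $T_z\mathcal Z$ for some $z$, and hence also in some normal direction at $z$. Then $\cV\to B$ would be singular at the corresponding point of $\varphi^{-1}(z)$. Thus $(\dagger)$ holds. By semicontinuity of fibre dimension, this proves (1).

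For (2), the class $P_k-E_k$ is the strict transform of $P_k$, and $Q_k-E_k$ restricts to zero on it. So
$$(P_k-E_k)(Q_k-E_k)=0,\qquad E_kE_l=0\quad(k\ne l)$$
in $H^4(V_b,\Q)$, and therefore in every fibre. Suppose that $\varphi$ contracts a surface $F\subset V_t$ to a point. By Lemma \ref{perturb}, the classes $P_k$, $Q_k$ and $K_\cV-\sum E_k$ are numerically trivial on $F$. Hence
$$K_\cV^2\cdot F=\sum E_k^2\cdot F=0 .$$
This contradicts the ampleness of $-K_\cV$ on $F$. So the fibres of $\varphi$ have dimension at most $1$.
\end{proof}

\begin{lemma}\label{locate}
Let $Z$ be a smooth projective variety of dimension $m\ge1$ with an ample class $\Lambda$, and let $f:Z\to S$ be a morphism to a smooth projective surface. If the class $f_*(\Lambda^{m-1})$ has negative self-intersection, then $f(Z)$ is an irreducible curve whose class is a positive multiple of it.
\end{lemma}

\begin{proof}
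General complete intersection curves for a multiple of $\Lambda$ are irreducible and cover a dense subset of $Z$. Any two of their images have negative intersection number, so they coincide.
\end{proof}

\begin{construction}\label{con1}
Let $m=n-2\ge1$ and $X=\Sigma\times\P^m$. Let $\zeta$ be the hyperplane class of $\P^m$. Choose
\begin{itemize}
\item smooth divisors $Z_{1j}\subset D_{1j}\times\P^m$ of bidegree $(j+1,m+2)$, for $j=2,\ldots,5$;
\item divisors $Z_{ij}\subset D_{ij}\times\P^m$ of bidegree $(0,1)$, for $2\le i<j\le5$.
\end{itemize}
Each $Z_{1j}$ is connected with ample canonical class. So the union $Z$ of these ten subvarieties is an admissible centre. Let $\mu:V\to X$ be the blow-up along $Z$, with exceptional divisors $E_{ij}$. The variety $V$ is rational, of dimension $n$ and Picard number $31$. By Bertini's theorem, we can choose $Z$, and hence $V$, to be defined over $\R$.

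Put
$$H:=\frac{2\theta+\frac12K_\Sigma}{m+1},\qquad A:=K_\Sigma+(m+1)H=2\theta+\tfrac32K_\Sigma,\qquad \Lambda:=H+\zeta .$$
These classes are ample on $\Sigma$, $\Sigma$ and $X$ respectively, by Proposition \ref{surf} (2). By \eqref{numbers},
\begin{equation}\label{small}
H\cdot\Theta_e=\frac{3}{2(m+1)}<1,\qquad H\cdot D_{ij}=\frac1{m+1}<1,\qquad 2A\cdot\Theta_e=1,\qquad A\cdot K_\Sigma<0 .
\end{equation}
For $N$ large, the class
$$L:=\mu^*(N\Lambda-K_X)-\sum E_{ij}$$
is ample on $V$. We fix such an $N$. Note that $K_V+L=\mu^*(N\Lambda)$.
\end{construction}

\begin{proposition}\label{prop1}
Let $(V,L)$ be given by Construction \ref{con1}, for any choice of $Z$.
\begin{enumerate}
\item $V$ has property $(\ast)$.
\item Every polarized variety deformation equivalent to $(V,L)$ is given by Construction \ref{con1}, for some choice of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from Proposition \ref{crit} and the next claim.

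\begin{claim}
Every Klein automorphism $g$ of $V$ is induced by a split Klein automorphism of $X$.
\end{claim}

\begin{proof}
Let $p:=\pi\circ\mu:V\to\Sigma$, let $\Phi\simeq\P^m$ be a general fibre of $p$, and let $\mathcal N:=p^*\NS(\Sigma)_\R$. For $x\in\mathcal N$ we have $x^2=q(x)[\Phi]$ in $H^4(V,\R)$, where $q$ is the intersection form of $\Sigma$. Similarly, the square of an element of $g(\mathcal N)$ is a multiple of $[g(\Phi)]$. If these two classes were not proportional, $q$ would vanish on $\mathcal N\cap g(\mathcal N)$. This space has dimension at least $20+20-31=9$, contrary to the Hodge index theorem. So $[g(\Phi)]$ is proportional to $[\Phi]$, and $p\circ g$ contracts $\Phi$.

Let $x\in D_{ij}$. A line in $\Phi$ is numerically the sum of a line in the strict transform of $\{x\}\times\P^m$ and a positive multiple of a fibre of $E_{ij}\to Z_{ij}$. So $p\circ g$ contracts these curves too, and hence every fibre of $p$. The same holds for $g^{-1}$. Thus $g$ induces a Klein automorphism $g_\Sigma$ of $\Sigma$, which preserves $D$.

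Over $\Sigma\setminus D$ we have $V=(\Sigma\setminus D)\times\P^m$. After composing with complex conjugation if necessary, $g$ is given there by $g_\Sigma$ and a morphism $\Sigma\setminus D\to\mathrm{PGL}_{m+1}$. The target is affine, so this morphism is constant by Proposition \ref{surf} (1).
\end{proof}

To prove (2), it suffices to consider one family $\cV\to B$, with a relatively ample $\cL$, whose fibre over $b$ is $(V,L)$. Fix $t\in B$. Since $h^{2,0}(V)=0$, all classes extend.

The restriction map $\Pic(X)_\Q\to\Pic(P_{ij})_\Q$ is surjective. So Lemma \ref{blow} (2) applies, and $\cV$ is the blow-up of a family $\cX\to B$ along a subvariety smooth over $B$. Let $Z_{ij}^t\subset X_t$ be the component of the centre corresponding to $Z_{ij}$. The class $\Lambda$ is relatively ample on $\cX$, because $K_\cV+\cL$ is the pull-back of $N\Lambda$.

\begin{claim}\label{bundle}
There is a family $\mathcal S\to B$ with fibre $\Sigma$ over $b$ such that $\cX$ is a $\P^m$-bundle over $\mathcal S$, with tautological class $\zeta$. The class $A$ is ample on $S_t$. Moreover, $X_t=\P(\cE)$ for a vector bundle $\cE$ on $S_t$ with $c_1(\cE)=0$ and $c_2(\cE)=0$.
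\end{claim}

\begin{proof}
On $X_b$ we have $K_X+(m+1)\Lambda=\pi^*A$. Apply Lemma \ref{perturb} to $\cX$ and $(m+1)\Lambda$. We obtain a contraction $\psi:\cX\to\mathcal S$, and $H$ is trivial on the curves it contracts. Hence $\zeta$ is $\psi$-ample, and $K_\cX+(m+1)\zeta$ is trivial on the fibres of $\psi$. Since $A^2\ne0$ and $A^3=0$ in the cohomology of each fibre, $\mathcal S\to B$ has relative dimension $2$. Since $\zeta^{m+1}=0$, the fibres of $\psi$ have dimension at most $m$.

By Theorem \ref{aw} (2), $\psi$ is a $\P^m$-bundle over a smooth variety. Then $\mathcal S\to B$ is smooth, and $A$ is relatively ample on it by the definition of $\psi$. The relation $\zeta^{m+1}=0$ says that the Chern classes of $\cE$ vanish.
\end{proof}

\begin{claim}
The identification $\Pic(S_t)\simeq\Pic(\Sigma)$ is induced by an isomorphism $S_t\simeq\Sigma$. Under this isomorphism, $\psi(Z_{ij}^t)=D_{ij}$.
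\end{claim}

\begin{proof}
The surface $S_t$ is rational, being a deformation of $\Sigma$. The class $\psi_*(Z^t_{ij}\cdot\Lambda^{m-1})$ is independent of $t$. At $t=b$ it is a positive multiple of $D_{ij}$. By Lemma \ref{locate}, $\psi(Z_{ij}^t)$ is an irreducible curve of class $kD_{ij}$ with $k>0$. Intersecting with a class $\Theta_e$ shows that $k$ is an integer. Adjunction gives $-4k^2+2k\ge-2$, so $k=1$.

Each class $\Theta_e$ is effective on $S_t$ by Riemann--Roch, because $A\cdot(K_{S_t}-\Theta_e)<0$. The class $2A$ is integral and ample, and $2A\cdot\Theta_e=1$. So $\Theta_e$ is represented by an irreducible curve. The claim now follows from Proposition \ref{surf} (3).
\end{proof}

\begin{claim}
The bundle $\cE$ is trivial.
\end{claim}

\begin{proof}
Let $C\simeq\P^1$ be one of the $25$ curves. Since $H+\zeta$ is ample on $\P(\cE)$, every line bundle summand of $\cE|_C$ has degree greater than $-H\cdot C$. By \eqref{small}, these degrees are non-negative. Their sum is zero, so $\cE|_C$ is trivial.

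Let $G$ be a divisor with a non-zero homomorphism from $\cO(G)$ to $\cE$ or to $\cE^\vee$. Let $F\ge0$ be the divisorial part of its zero locus. The induced homomorphism from $\cO(G+F)$ vanishes at only finitely many points. So $G+F$ has degree at most zero on each of the $25$ curves. As $A$ is a positive combination of these curves,
\begin{equation}\label{slope}
A\cdot(G+F)\le0 .
\end{equation}

By \eqref{small}, this is impossible for $G=-K_\Sigma$. Serre duality then gives $H^2(\cE)=0$, so $h^0(\cE)\ge\chi(\cE)=m+1$.

For $G=0$, inequality \eqref{slope} gives $F=0$. So a non-zero section of $\cE$ does not vanish identically on $D_{12}$. Since $\cE|_{D_{12}}$ is trivial, it has no zero on that curve. Hence $m+1$ independent sections define a homomorphism $\cO^{m+1}\to\cE$ with non-zero determinant. As $\det\cE$ is trivial, it is an isomorphism.
\end{proof}

We have shown that $X_t\simeq\Sigma\times\P^m$, compatibly with the identification of cohomology. Each $Z^t_{ij}$ is a smooth divisor in $D_{ij}\times\P^m$. It has the same class in $H^4(X_t,\Q)$ as $Z_{ij}$, and hence the same bidegree. The class $\cL|_{V_t}$ is given by the same formula as $L$. This proves Proposition \ref{prop1} (2), and with it Theorem \ref{main} (1).
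\end{proof}

\section{Proof of Theorem \ref{main} (2)}\label{sec4}

Suppose that $V$ is a curve or that $\kappa(V)\ge n-1$. Then $V$ itself has both finiteness properties. This is classical for curves. The other cases are in \cite[Sect.~4]{DOY22} and \cite{DGLOWY}; see also the summary in \cite[Sect.~1]{DOYZ}.

Let $V$ be a surface. By \cite{DO19} and \cite[Thm.~1.7]{DGLOWY}, as summarized in \cite[Sect.~1]{DOYZ}, both finiteness properties hold unless $V$ is rational or is a non-minimal surface birational to a K3 or an Enriques surface.

Suppose that $V$ is obtained from a K3 or Enriques surface $S$ by $r\ge1$ successive blow-ups. The sequences of $r$ blow-ups of $S$ are parametrized by a smooth irreducible variety. The class $L$ extends over it and is ample on a non-empty Zariski open subset. The group $\Aut(S)$ is countable. So for very general points $p_1,\ldots,p_r$, no non-trivial automorphism of $S$ sends $p_1$ into $\{p_1,\ldots,p_r\}$. The blow-up $V'$ of $S$ at these points has trivial automorphism group, and hence at most one real form.

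Finally, let $V$ be rational. If its Picard number is at most $2$, then $\Aut(V)$ is an algebraic group. Otherwise $V$ has small deformations $V'$ which are blow-ups of $\P^2$ at very general points, and $L$ remains ample on them. Such a surface $V'$ is del Pezzo if there are at most eight points, and has trivial automorphism group otherwise \cite{Ko88}. In all these cases the automorphism group has finitely many components. So there are finitely many real forms \cite[Thm.~1.2]{DGLOWY}. This proves Theorem \ref{main} (2).

\section{Proof of Theorem \ref{main} (3)}\label{sec5}

We now use the K3 surface $T$ and varieties of type II.

\begin{construction}\label{con2}
Let $m=n-2$ and $0\le\kappa\le m$. Let $M_0$ be the product of $m-\kappa$ elliptic curves and $\kappa$ curves of genus $2$. Let $W_0\to M_0$ be a connected \'etale double cover pulled back from one factor. We choose all these data over $\R$, and put
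$$X_0:=(T\times W_0)/\langle(\tau,\iota)\rangle .$$
Fix a very ample real line bundle $G$ on $M_0$. For $j=2,\ldots,5$, choose a smooth real divisor $Z_{1j}\subset P_{1j}=D_{1j}\times M_0$ in the linear system $|\cO(j+1)\boxtimes G|$. These divisors are connected and have ample canonical class, so they form an admissible centre. Let $V_0$ be the blow-up of $X_0$ along this centre. It is defined over $\R$, has dimension $n$, and satisfies $\kappa(V_0)=\kappa(T\times W_0)=\kappa$.
\end{construction}

Let $\mathcal C$ be the class of all blow-ups $V\to X$ with the following properties:
\begin{itemize}
\item $X$ is of type II and is deformation equivalent to $X_0$;
\item $\Omega^1_M$ is globally generated;
\item the centre is admissible and has only the four components $Z_{1j}$.
\end{itemize}
Then $V_0\in\mathcal C$. We show that every member of $\mathcal C$ has property $(\ast)$, and that $\mathcal C$ is closed under deformation.

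\begin{claim}\label{rays}
Let $V\to X$ belong to $\mathcal C$, and let $Y$ be the blow-up of $X$ along some of the $Z_{1j}$. The $K_Y$-negative extremal rays are exactly those spanned by the fibres $e_j$ of the exceptional divisors $E_j\to Z_{1j}$. Moreover, $V$ has property $(\ast)$.
\end{claim}

\begin{proof}
The Albanese map of $M$ is unramified, so $M$ contains no rational curve. The class $K_X$ is numerically the pull-back of $K_M$, so it is nef.

Let $\ell$ be a rational curve spanning a $K_Y$-negative extremal ray. Then $E_j\cdot\ell<0$ for some $j$, so $\ell\subset E_j$. Suppose that $\ell$ is not a fibre. Then its image in $Z_{1j}$ is a curve $D_{1j}\times\{w\}$. Let $\ell'$ be the lift of this curve to the strict transform of $P_{1j}$. Then $\ell\equiv d\ell'+ke_j$ with $d>0$, and $E_j\cdot\ell'=j+1>0$. Since $E_j\cdot e_j=-1$, we get $k>0$. This contradicts extremality, and proves the first assertion.

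It follows that every Klein automorphism $g$ of $V$ permutes the $E_j$ and descends to $X$. The projection $X\to M$ is the Stein factorization of the Albanese map of $X$, so it is preserved by $g$. The cover $W\to M$ is determined by the monodromy of this K3 bundle. Hence $g$ lifts to $T\times W$, compatibly with the projection to $W$. The lift is a product map, since $\Aut(T)$ is discrete (compare \cite[Lem.~3.1]{DOY22}). So $g$ is split, and Proposition \ref{crit} applies.
\end{proof}

In the next proof we use the following form of the theorem of Siu and Beauville \cite[Thm.~4.3]{Ca03}. Let $X$ be a compact K\"ahler manifold. Every surjection with finitely generated kernel from $\pi_1(X)$ onto the fundamental group of a closed surface of genus $g\ge2$ is induced by a holomorphic fibration of $X$ onto a curve of genus $g$.

\begin{claim}\label{k3}
Every smooth projective variety $X$ deformation equivalent to $X_0$ is of type II, with $\Omega_M^1$ globally generated. In a family of such varieties, the projections to $\Sigma$ can be chosen to vary holomorphically over any small disc in the base.
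\end{claim}

\begin{proof}
There is a diffeomorphism $X\simeq X_0$ preserving the first Chern class. Let $\widetilde X\to X$ be the double cover corresponding to $T\times W_0\to X_0$. We have $\pi_1(X)=\pi_1(M_0)$.

The theorem just quoted gives fibrations $f_i:X\to C_i$ onto curves of genus $2$, for $1\le i\le\kappa$. They induce the projections of $\pi_1(M_0)$ to its factors. Hence
\begin{equation}\label{canon}
K_X\equiv\sum_{i=1}^\kappa\pm f_i^*K_{C_i}.
\end{equation}
The product of the classes $f_i^*K_{C_i}$ is non-zero, so the $df_i$ are generically independent.

The subring generated by $H^1(X,\R)$ has top degree $2m$. Therefore the Albanese image of $X$ has dimension $m$. Choose holomorphic $1$-forms $\alpha_1,\ldots,\alpha_{m-\kappa}$ on $X$ which, together with the $df_i$, are generically independent.

Let $\nu\in H^{2m}(\widetilde X,\Z)$ be the class corresponding to $T\times\{\mathrm{pt}\}$. It spans the degree $2m$ part of the subring of $H^*(\widetilde X,\R)$ generated by $H^1(X,\R)$. Let $F$ be a connected component of a general fibre of $\widetilde X\to\Alb(X)$. Then $F$ is a smooth surface whose class is a non-zero multiple of $\nu$.

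The form $x\mapsto x^2\nu$ on $H^2(\widetilde X)=H^2(T)\oplus H^2(W_0)$ is the intersection form of $T$, with radical $H^2(W_0)$. So the image of $H^2(\widetilde X)\to H^2(F)$ is a Hodge substructure of dimension at least $22$, with positive index at least $3$. By the Hodge index theorem it is not contained in $H^{1,1}(F)$. Hence there is a holomorphic $2$-form $\sigma$ on $\widetilde X$ with $\sigma|_F\ne0$.

Wedging with $\sigma\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-\kappa}$ now gives a non-zero homomorphism
$$\bigotimes_{i=1}^\kappa f_i^*K_{C_i}\longrightarrow K_{\widetilde X}$$
on $\widetilde X$. By \eqref{canon}, its zero divisor is numerically the negative of a nef class. So this divisor is empty. It follows that the Albanese map of $X$ has rank $m$ at every point, and that $\sigma$ is non-degenerate on every fibre of $\widetilde X\to\Alb(X)$.

Let $X\to M\to\Alb(X)$ be the Stein factorization. By the constant rank theorem, $M$ is smooth, $X\to M$ is smooth, and $M\to\Alb(X)$ is unramified. Thus $\Omega^1_M$ is globally generated.

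The surface $F$ has trivial canonical class and $b_2(F)\ge22$, so it is a K3 surface. The fibres of $X\to M$ are therefore K3 or Enriques surfaces. An Enriques fibre would have connected preimage in $\widetilde X$, and would give an element of order $2$ in the torsion-free group $\pi_1(X)$. So the fibres are K3 surfaces. Hence $\widetilde X=X\times_MW$ for a connected \'etale double cover $W\to M$.

The $\sigma$-orthogonal complement of the relative tangent bundle is a holomorphic connection on $\widetilde X\to W$. So this map is a fibre bundle with fibre $F$ and discrete structure group $\Aut(F)$. The restriction $H^2(\widetilde X,\Q)\to H^2(F,\Q)$ is surjective, and $\Aut(F)$ acts faithfully on $H^2(F,\Q)$. So the monodromy is trivial, and $\widetilde X=F\times W$. The covering involution of $\widetilde X\to X$ has the form $(\tau',\iota)$.

Both $[F]$ and $\nu$ are primitive, so $[F]=\pm\nu$. Dividing $H^2(\widetilde X,\Z)$ by the radical of $x\mapsto x^2\nu$, we obtain an isometry $H^2(F,\Z)\simeq H^2(T,\Z)$; the signature excludes the minus sign. This isometry carries $\tau'^*$ to $\tau^*$.

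The anti-invariant lattice of $\tau'$ is thus positive definite of rank $2$. It is a Hodge substructure orthogonal to an ample class, so it is the transcendental lattice of $F$. A K3 surface of Picard number $20$ is determined by its transcendental lattice, up to complex conjugation \cite{SI77}. Since $T$ is defined over $\R$, we get $F\simeq T$. Then $\tau'=\tau$, as they have the same action on cohomology. So $X$ is of type II.

Finally, consider a family $\cX$ of such varieties, restricted to a small disc. Its relative Albanese map has constant rank. The Stein factorization is a smooth proper map all of whose fibres are isomorphic to $T$. By the theorem of Fischer and Grauert \cite{FG65}, it is a fibre bundle. Its monodromy group is $\langle\tau\rangle$, as on each fibre of $\cX$. So we obtain a holomorphic map from $\cX$ to $T/\langle\tau\rangle=\Sigma$, as required.
\end{proof}

\begin{claim}\label{tower}
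Let $\cV\to B$ be a family with $V_b\in\mathcal C$. Suppose that $\cV$ is obtained from a family $\cX\to B$ by successive blow-ups with centres smooth over $B$, and that over $b$ these blow-ups compose to the given map $V_b\to X_b$. Then every fibre $V_t$ belongs to $\mathcal C$.
\end{claim}

\begin{proof}
By Claim \ref{k3}, $X_t$ is of type II, and we can continue the projection to $\Sigma$ along a path from $b$ to $t$. Let $Z^t_{1j}$ be the centre corresponding to $Z_{1j}$. A priori it lies on an intermediate blow-up of $X_t$.

Take a relatively ample class on that intermediate family. The class in $H^2(\Sigma)$ considered in Lemma \ref{locate} is constant along the path. So $Z_{1j}^t$ maps onto an irreducible curve whose class is a positive multiple of $D_{1j}$. This curve is $D_{1j}$ itself.

The curves $D_{1j}$ are disjoint. Hence the $Z_{1j}^t$ are disjoint subvarieties of $X_t$, and $Z^t_{1j}$ is a smooth connected divisor in $D_{1j}\times M_t$. Its degree over $M_t$ is constant, equal to $j+1$. It is of general type by the invariance of plurigenera \cite{Siu02}. So the centre is admissible.
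\end{proof}

We now finish the proof of Theorem \ref{main} (3). Let $\cV\to B$ be any family with $V_b\in\mathcal C$. By Claim \ref{rays}, it suffices to show that every fibre belongs to $\mathcal C$.

Choose a relatively ample $\Q$-divisor $\cL$. Scale it so that $K_\cV+\cL$ is nef but not ample on $V_b$; this is possible by the rationality theorem. By Claim \ref{rays}, the resulting contraction of $V_b$ blows down some of the $E_j$. We apply Lemma \ref{blow} (1), and repeat the procedure on the new family. After at most four steps, the hypothesis of Claim \ref{tower} holds over a Zariski neighbourhood of $b$.

Consequently the classes $E_j$ and $P_{1j}$ stay algebraic near $b$. The divisor $P_{1j}$ has degree $-2$ on $D_{1j}\times\{\mathrm{pt}\}$. So the class of $Z_{1j}$ in $P_{1j}$ is the restriction of
$$Q_j=G_j-\frac{j+1}{2}P_{1j}$$
for a unique rational class $G_j$ pulled back from $M$. Since $Z_{1j}^t$ is a divisor in $D_{1j}\times M_t$ for $t$ near $b$, the class $Q_j$ also stays algebraic. Thus $E_j$, $P_{1j}$ and $Q_j$ all extend.

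We can therefore perform the same procedure over the whole of $B$, using Lemma \ref{blow} (2) at each step. Claim \ref{tower} then shows that every fibre belongs to $\mathcal C$. Hence every variety deformation equivalent to $V_0$ has property $(\ast)$. This completes the proof of Theorem \ref{main}.

\end{document}
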